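\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\aA}{\mathcal{A}}
\newcommand{\aK}{\mathcal{K}}
\newcommand{\aM}{\mathcal{M}}
\newcommand{\aV}{\mathcal{V}}
\newcommand{\aW}{\mathcal{W}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\splus}{\Sigma^{\infty}_{+}}
\newcommand{\THC}{THC}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\aug}{\mathrm{aug}}
\newcommand{\term}[1]{\textit{#1}}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\coAlg}{coAlg}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tot}{Tot}
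\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Barr}{Bar}
\DeclareMathOperator{\Cobar}{Cobar}

\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\newtheorem{cons}[equation]{Construction}
\theoremstyle{remark}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[$E_{n+1}$ Structures and Koszul Duality]
{$E_{n+1}$ Structures and Derived Koszul Duality in Higher String Topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the Spanier--Whitehead dual of a finite $(n-1)$-connected
complex and the completed suspension spectrum of its $n$-fold loop space
have the same $E_n$ topological Hochschild cohomology as $E_{n+1}$ ring
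spectra. For closed manifolds, and for all such complexes when $n\geq 2$,
the completion can be omitted exactly when the space is $n$-connected. We
also remove the finiteness hypothesis and prove a conjecture of Hu.
\end{abstract}

\maketitle

\section*{Introduction}

The string topology of Chas and Sullivan~\cite{CS} has two descriptions in
terms of Hochschild cohomology. One uses the cochains on a space $X$, or
spectrally its Spanier--Whitehead dual $DX$~\cite{CJ}. The other uses the
chains on the based loop space, or spectrally $\splus\Omega X$. The two are
related by Koszul duality. F\'elix--Menichi--Thomas~\cite{FMT} compared the
resulting Gerstenhaber algebras, and Keller~\cite{KellerDIH} gave a
comparison on the chain level. Blumberg--Mandell~\cite{BM} proved the
statement over the sphere spectrum: when $X$ is a simply connected finite
cell complex, $\THC(DX)$ and $\THC(\splus\Omega X)$ are equivalent
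$E_2$ ring spectra.

Higher string topology replaces the circle by $S^n$. The corresponding
invariant of an $E_n$ ring spectrum $A$ is its $E_n$ topological Hochschild
cohomology $\THC_n(A)$, which is an $E_{n+1}$ ring
spectrum~\cite{Francis,GTZ,HA}. Working over a field with
$(n+1)$-connected complexes, Hu~\cite{Hu} identified the $E_n$ Hochschild
cohomologies of $C^*X$ and $C_*\Omega^nX$ as chain complexes, and left the
comparison of $E_{n+1}$ structures as a conjecture.

We carry out this comparison over the sphere for every $n$, and we do not
require $\pi_nX$ to vanish. For a connective augmented $E_n$ ring spectrum
$A$, write $A^\wedge$ for its \term{completion}. This is an $E_n$ ring
spectrum whose underlying spectrum is $\lim A/J^m$, where $J^m$ is the
$m$th smash power over $A$ of the augmentation ideal
(Definition~\ref{defn:completion} and Theorem~\ref{thm:completion}). The
main theorem is the following; its proof is in Section~\ref{sec:pfmain}.

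\begin{main}\label{main:string}
Let $n\geq 1$ and let $X$ be an $(n-1)$-connected finite cell complex.
There is an equivalence of $E_{n+1}$ ring spectra
\[
\THC_n(DX)\simeq \THC_n\bigl((\splus\Omega^nX)^\wedge\bigr).
\]
If $X$ is $n$-connected, then $\splus\Omega^nX$ is complete, and so
$\THC_n(DX)$ and $\THC_n(\splus\Omega^nX)$ are equivalent $E_{n+1}$ ring
spectra.
\end{main}

For $n=1$ the first assertion applies to every connected finite complex,
and the second is the statement proved in~\cite{BM}. In
Section~\ref{sec:sharp} we show that the completion is needed, even for an
abstract equivalence with no multiplicative structure.

\begin{main}\label{main:sharp}
Let $X$ be an $(n-1)$-connected finite cell complex. If $n=1$, assume that
$X$ is a Poincar\'e complex (for example, a closed manifold, orientable or
not) or that $H_1(X;\bZ)$ is infinite. The following are equivalent.
\begin{enumerate}
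\item $X$ is $n$-connected.
\item $\THC_n(DX)\simeq\THC_n(\splus\Omega^nX)$ as $E_{n+1}$ ring spectra.
\item $\THC_n(DX)\simeq\THC_n(\splus\Omega^nX)$ as spectra.
\end{enumerate}
\end{main}

We do not know whether the extra assumption for $n=1$ can be removed. Doing
so would show in particular that every noncontractible finite acyclic
complex has $\THC_1(\splus\Omega X)\not\simeq\bS$.

Theorem~\ref{main:string} fails as stated for infinite complexes
(Example~\ref{ex:rational}). It becomes true when $DX$ is replaced by the
\term{continuous dual} $D^cX$, which records the spectra $F(X_+,T)$ for all
bounded below $T$. Section~\ref{sec:bar} defines the corresponding
continuous Hochschild cohomology $\THC^c_n$, and
$\THC_n^c(D^cX)\simeq\THC_n(DX)$ when $X$ is finite. The next theorem,
proved in Section~\ref{sec:pfmain}, is a spectral $E_n$ analogue of Keller's
theorem for dg coalgebras~\cite{KellerRemark}.

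\begin{main}\label{main:infinite}
For every $n$-connected space $X$, there is an equivalence of $E_{n+1}$
ring spectra
\[
\THC^c_n(D^cX)\simeq\THC_n(\splus\Omega^nX).
\]
If $X$ is an $(n-1)$-connected cell complex with finite skeleta, then
$\THC^c_n(D^cX)$ is equivalent as an $E_{n+1}$ ring spectrum to $\THC^c_n$
of the continuous completion of $\splus\Omega^nX$.
\end{main}

Our arguments are not special to loop spaces. Let $k$ be a connective
$E_\infty$ ring spectrum, and call an augmented $E_n$ $k$-algebra $A$
\term{connected} if it is connective and $\pi_0A\to\pi_0k$ is an
isomorphism. Write $\bD A$ for its Koszul dual, the dual of the iterated
bar construction $\Barr^nA$. The case of the next theorem in which $k$ is a
field and $\pi_*\bD A$ is finite dimensional is Hu's
conjecture~\cite[Remark after Theorem~4.1]{Hu}, formulated here with
Lurie's definitions of the Koszul dual and of the $E_{n+1}$ structure.

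\begin{main}\label{main:hu}
Let $A$ be a connected augmented $E_n$ $k$-algebra. Assume that $\Barr^nA$
is a perfect $k$-module, or that $k$ is a field and each $\pi_q\bD A$ is
finite dimensional. Then the $k$-linear Hochschild cohomologies $\THC_n(A)$
and $\THC_n((\bD A)^{\op})$ are equivalent $E_{n+1}$ $k$-algebras.
\end{main}

All of these equivalences come from an $E_n$ version of the double
centralizer theorems of~\cite{KellerDIH,BM}, which we prove in
Section~\ref{sec:dcc}.

\begin{main}\label{main:dcc}
Let $B\otimes A\to C$ be a map of $E_n$ algebras in a presentably symmetric
monoidal $\infty$-category. If it exhibits $B$ as the centralizer of $A$ in
$C$, then there is a canonical map of $E_{n+1}$ algebras
$\THC_n(A)\to\THC_n(B^{\op})$. If it also exhibits $A$ as the centralizer
of $B$ in $C$, then this map is an equivalence.
\end{main}

The proofs in~\cite{KellerDIH,BM} glue two algebras along a bimodule. We
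instead show that the center of $A$ acts on every centralizer of $A$. The
argument is close in spirit to Goodbody's use of reflexive objects to
compare the Hochschild cohomologies of dg categories~\cite{Goodbody}. The
view of a double centralizer as a completion goes back to
Dwyer--Greenlees--Iyengar~\cite{DGI}, and the tower $A/J^m$ appears in
Carlsson's derived completion~\cite{Carlsson}. For $n=1$ and over a field,
Booth--Goodbody--Opper~\cite{BGO} study the reflexivity of $C^*X$ and its
relation to the completion of $C_*\Omega X$. Versions of the completeness
of connected $E_n$ algebras are due to Matsuoka~\cite{Matsuoka} and
Ayala--Francis~\cite{AF}; we prove the form we need.

\subsection*{Conventions}
We work with $\infty$-categories as in~\cite{HA}. Spaces are based,
$DX=F(X_+,\bS)$, and $r$-connective means that homotopy groups vanish below
degree $r$. We identify $\Alg_{n+1}$ with $\Alg_1(\Alg_n)$ by
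additivity~\cite[5.1.2.2]{HA}. The opposite $A^{\op}$ of an $E_n$ algebra
is obtained by reflecting one coordinate. The choice of coordinate does not
matter up to equivalence, since all reflections lie in one component of
$O(n)$, and $A^{\op}\simeq A$ when $A$ is commutative.

The $E_{n+1}$ structure on $\THC_n$ is always the one given by its universal
property. We do not compare it with the McClure--Smith structure used
in~\cite{BM}. For $n=1$, however, our proof of Theorem~\ref{main:string}
verifies the hypothesis of the double centralizer theorem of~\cite{BM}, so
Theorem~\ref{main:string} holds for that structure as well.

\section{Centers and the double centralizer condition
(Proof of Theorem~\ref{main:dcc})}\label{sec:dcc}

This section constructs the comparison map between centers. Fix a
presentably symmetric monoidal $\infty$-category $\aV$ and put
$\aM=\Alg_n(\aV)$. The unit $\one$ of $\aM$ is initial, so a tensor product
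in $\aM$ receives a canonical map from each of its factors.

\begin{defn}
The \term{centralizer} $\fz(f)$ of a map $f\colon A\to C$ in $\aM$ is the
object representing the functor $R\mapsto\Map_{A/}(R\otimes A,C)$ on $\aM$.
The \term{center} $\THC_n(A)\in\Alg_1(\aM)$ is the object representing the
functor that sends $R\in\Alg_1(\aM)$ to the space of left $R$-module
structures on $A$.
\end{defn}

Centralizers and centers exist, and the action of $\THC_n(A)$ on $A$
identifies it with $\fz(\id_A)$~\cite[5.3.1.8, 5.3.1.15]{HA}. The
underlying object of $\fz(f)$ is the object of $E_n$ $A$-module maps from
$A$ to $C$~\cite[5.3.1.30]{HA}. We record two formal properties.

\begin{prop}\label{prop:formal}\
\begin{enumerate}
\item $\THC_n(A^{\op})\simeq\THC_n(A)^{\op}$ as $E_{n+1}$ algebras.
\item If $i\colon\aW\to\aV$ is a fully faithful symmetric monoidal functor
with right adjoint $u$, then $u\THC_n(iA)\simeq\THC_n(A)$ as $E_{n+1}$
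algebras.
\end{enumerate}
\end{prop}

\begin{proof}
Reflecting a coordinate is a symmetric monoidal autoequivalence of $\aM$
and so preserves centers. On $\Alg_1(\aM)$ it acts by reflecting one of the
$n+1$ coordinates, which gives~(1). For~(2), a map $R\to u\THC_n(iA)$ is an
action of $iR$ on $iA$. By full faithfulness this is an action of $R$ on
$A$.
\end{proof}

\begin{lem}\label{lem:action}
Let $f\colon A\to C$ be a map in $\aM$ and let $Z=\THC_n(A)$. Then $\fz(f)$
is a right $Z$-module in $\aM$. The two composites
\[
\fz(f)\otimes Z\otimes A\rightrightarrows\fz(f)\otimes A\longrightarrow C
\]
given by the two actions of $Z$ are homotopic as maps under
$\fz(f)\otimes A$.
\end{lem}

\begin{proof}
As in the proof of~\cite[5.3.1.8]{HA}, the category $\aM_{A/}$ is left
tensored over $\aM$, and its object $\id_A$ is a left $Z$-module. Pass to
presheaves (in a larger universe) with the Day convolution. The functor
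$N\mapsto N\otimes_Z\id_A$, from right $Z$-modules in presheaves on $\aM$
to presheaves on $\aM_{A/}$, preserves colimits and so has a right adjoint.
Testing on free modules shows that the value of the right adjoint at $f$
has underlying presheaf $R\mapsto\Map_{A/}(R\otimes A,C)$. Since the Yoneda
embedding is monoidal and fully faithful, $\fz(f)$ is a right $Z$-module.

The counit of the adjunction augments the simplicial object
$\fz(f)\otimes Z^{\otimes\bullet}\otimes A$ over $C$. Both composites in
the statement are thereby identified with the augmentation in simplicial
degree one. These identifications are compatible with the degeneracy from
degree zero, which gives the required homotopy.
\end{proof}

A map $\mu\colon B\otimes A\to C$ restricts to maps $f\colon A\to C$ and
$g\colon B\to C$. It therefore determines \term{centralizer maps}
$B\to\fz(f)$ and $\eta\colon A\to\fz(g)$. We say that $\mu$ satisfies the
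\term{double centralizer condition} if both are equivalences.
Theorem~\ref{main:dcc} follows from Proposition~\ref{prop:formal}(1) and
the next result.

\begin{thm}\label{thm:center}
Suppose that $B\to\fz(f)$ is an equivalence. Then there is a canonical map
of $E_{n+1}$ algebras $\phi\colon\THC_n(A)^{\op}\to\THC_n(B)$. Its
underlying map of $E_n$ algebras is equivalent to the map
$\fz(\id_A)\to\fz(\eta)$ given by composition with $\eta$.
\end{thm}

\begin{proof}
Put $Z=\THC_n(A)$. Lemma~\ref{lem:action} makes $B$ a left module over
$Z^{\op}$, and $\phi$ is the map classifying this action. To identify it,
set
\[
P(R)=\Map_{B\otimes A/}(B\otimes R\otimes A,C)
\]
for $R\in\aM$. Composition with $\mu$ gives natural maps
\[
\Map_{A/}(R\otimes A,A)\xrightarrow{\ \alpha\ }P(R)
\xleftarrow{\ \beta\ }\Map_{B/}(B\otimes R,B).
\]
By hypothesis, $\Map(T,B)\simeq\Map_{A/}(T\otimes A,C)$ for all $T$. Apply
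this to the map $B\to B\otimes R$ and take fibers over $\id_B$ and $\mu$.
This shows that $\beta$ is an equivalence.

In the same way, apply $\Map(T,\fz(g))\simeq\Map_{B/}(B\otimes T,C)$ to the
map $A\to R\otimes A$. This identifies $P(R)$ with
$\Map_{A/}(R\otimes A,\fz(g))$, and it identifies $\alpha$ with composition
with $\eta$. Thus $P$ is represented by $\fz(\eta)$.

It remains to show that $\beta\circ\phi\simeq\alpha$. The source of both is
represented by $Z$, so by the Yoneda lemma it suffices to compare their
values on $\id_Z$. These are the two points of $P(Z)$ that
Lemma~\ref{lem:action} connects by a path.
\end{proof}

\section{Bar constructions and continuous duals}\label{sec:bar}

To apply Theorem~\ref{main:dcc} with $C=\one$, we relate the double Koszul
dual to the bar--cobar adjunction. We then construct a category in which
the two agree without finiteness hypotheses. Write $E^\vee=\Hom(E,\one)$.
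For an augmented $E_n$ algebra $A$, the \term{Koszul dual} $\bD A$ is the
centralizer of the augmentation. Its universal property gives an adjunction
$\Map(R,\bD A)\simeq\Map(A,\bD R)$ on augmented algebras, whose unit is the
centralizer map $A\to\bD\bD A$. We use the following results
from~\cite[\S\S5.2.2, 5.2.3, 5.2.5, 5.2.6]{HA}.

\begin{thm}[Lurie]\label{thm:lurie}\
\begin{enumerate}
\item There is an adjunction
$\Barr^n\colon\Alg_n^{\aug}(\aV)\rightleftarrows\coAlg_n^{\aug}(\aV)
\colon\Cobar^n$. For $n=1$ it exists in any monoidal $\infty$-category with
geometric realizations and totalizations, and on underlying objects
$\Barr A=\one\otimes_A\one$ and $\Cobar C=\Tot C^{\otimes\bullet}$.
\item A symmetric monoidal functor preserving geometric realizations
commutes with $\Barr^n$. For $n=1$, if it also preserves totalizations,
then it commutes with $\Cobar$ and with the unit of the adjunction.
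\item The functor $\Barr^n$ is symmetric monoidal. For $n\geq2$, it is the
bar construction in $\Alg_{n-1}^{\aug}(\aV)$ followed by the functor that
$\Barr^{n-1}$ induces on associative coalgebras.
\item There is a natural equivalence $\bD A\simeq(\Barr^nA)^\vee$ of
augmented $E_n$ algebras.
\item If $X$ is an $(n-1)$-connected space, then $\Barr^n\Omega^nX$ is $X$
with its diagonal coalgebra structure.
\end{enumerate}
\end{thm}

\begin{defn}\label{defn:completion}
The \term{completion} of an augmented $E_n$ algebra $A$ is
$A^\wedge=\Cobar^n\Barr^nA$, with unit map $\eta\colon A\to A^\wedge$. It
represents the functor $R\mapsto\Map(\Barr^nR,\Barr^nA)$.
\end{defn}

\begin{lem}\label{lem:maps}
Let $F$ be a lax symmetric monoidal functor, and let $Q$ and $P$ be $E_n$
algebras in its source. If
$\Map(Q^{\otimes m},P)\to\Map((FQ)^{\otimes m},FP)$ is an equivalence for
all $m\geq0$, then $\Map_{\Alg_n}(Q,P)\to\Map_{\Alg_n}(FQ,FP)$ is an
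equivalence.
\end{lem}

\begin{proof}
The space of algebra maps is a space of natural transformations between
functors over the operad. By the end formula, it is a limit, over the
twisted arrow category of the operad, of products of the spaces
$\Map(Q^{\otimes m},P)$. The functor $F$ induces an equivalence on each
term.
\end{proof}

Call an object $C$ of $\aV$ \term{tame} if the canonical map
$C^{\otimes m}\to((C^\vee)^{\otimes m})^\vee$ is an equivalence for all
$m\geq0$. Dualizable objects are tame. So are connective modules over a
field whose homotopy groups are each finite dimensional.

\begin{prop}\label{prop:tame}
Let $A$ be an augmented $E_n$ algebra such that $\Barr^nA$ is tame.
\begin{enumerate}
\item There is an equivalence $A^\wedge\simeq\bD\bD A$ under $A$.
\item If $\Barr^n(\eta)$ is an equivalence, then
$\THC_n(A^\wedge)\simeq\THC_n((\bD A)^{\op})$ as $E_{n+1}$ algebras.
\end{enumerate}
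\end{prop}

\begin{proof}
Put $C=\Barr^nA$. For any $P$ we have
$\Map((C^\vee)^{\otimes m},P^\vee)\simeq\Map(P,((C^\vee)^{\otimes m})^\vee)$,
so Lemma~\ref{lem:maps} applies to the functor
$(-)^\vee\colon\aV^{\op}\to\aV$. It gives
$\Map(P,C)\simeq\Map(C^\vee,P^\vee)$ for every $E_n$ coalgebra $P$.
Taking fibers over the case $P=\one$ gives the same statement for augmented
objects. By Theorem~\ref{thm:lurie}(4),
\[
\Map(\Barr^nR,\Barr^nA)\simeq\Map(\bD A,\bD R)\simeq\Map(R,\bD\bD A),
\]
compatibly with the maps from $\Map(R,A)$. This proves~(1).

For~(2), consider the universal pairing $\bD A\otimes\bD\bD A\to\one$. One
centralizer map is the identity of $\bD\bD A$. The other is the unit
$\bD A\to\bD\bD\bD A$, which is a section of $\bD(\eta)$ by the triangle
identity. Since $\bD(\eta)=\Barr^n(\eta)^\vee$ is an equivalence, the
double centralizer condition holds, and Theorem~\ref{main:dcc} applies.
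\end{proof}

\begin{cons}\label{cons:cts}
Let $k$ be a connective $E_\infty$ ring spectrum. Choose an uncountable
regular cardinal $\kappa$ that exceeds the cardinality of $\pi_*k$ and of
the homotopy groups of the algebras under consideration. Let $\aK$ be the
category of bounded below $k$-modules whose homotopy groups have
cardinality less than $\kappa$. Let
\[
\aV_k=\Ind(\aK^{\op}),
\]
the category of exact functors from $\aK$ to spectra. It is presentably
symmetric monoidal, and its limits and colimits are computed objectwise.
The Yoneda embedding $j\colon\aK^{\op}\to\aV_k$, given by
$jT=F_k(T,-)$, is symmetric monoidal. Identifying perfect modules with
their duals and extending by colimits gives a fully faithful symmetric
monoidal functor $i\colon\Mod_k\to\aV_k$. Its right adjoint $u$ is
evaluation at $k$.
\end{cons}

For $G\in\aV_k$ and $E\in\Mod_k$, we have
\begin{equation}\label{eq:objectwise}
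(G\otimes iE)(T)\simeq G(T)\otimes_kE,
\end{equation}
because both sides preserve colimits in $E$ and agree for $E=k$. In
particular, $(iE)(T)=T\otimes_kE$.

\begin{prop}\label{prop:dual}
For $T\in\aK$, the evaluation map $iT\otimes jT\to\one$ induces
equivalences $iT\simeq(jT)^\vee$ and $jT\simeq(iT)^\vee$. In particular,
$iT$ is tame.
\end{prop}

\begin{proof}
By the Yoneda lemma, $(jT)^\vee(T')=\one(T\otimes_kT')=T\otimes_kT'$, which
gives the first equivalence. It follows that $(iT)^\vee(T')$ is the
spectrum of maps from $iT$ to $(jT')^\vee\simeq iT'$. This is $F_k(T,T')$,
which gives the second. Tameness follows because $i$ and $j$ are symmetric
monoidal.
\end{proof}

\begin{defn}
For an $E_n$ algebra $B$ in $\aV_k$, let $\THC_n^c(B)=u\THC_n(B)$. The
\term{continuous completion} of an augmented $E_n$ $k$-algebra $A$ is
$(iA)^\wedge$. The \term{continuous dual} of a space $X$ is the commutative
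algebra $D^cX=(i\splus X)^\vee$ in $\aV_\bS$, whose underlying functor is
$T\mapsto F(X_+,T)$.
\end{defn}

Proposition~\ref{prop:formal}(2) gives $\THC_n^c(iA)\simeq\THC_n(A)$. When
$X$ is finite we have $D^cX\simeq iDX$, and so
$\THC_n^c(D^cX)\simeq\THC_n(DX)$. Enlarging $\kappa$ embeds $\aV_k$ fully
faithfully in a larger category, compatibly with $i$ and $j$, so the same
proposition shows that $\THC_n^c(D^cX)$ is independent of $\kappa$.
Finally, since $i$ is fully faithful and commutes with $\Barr^n$, comparing
represented functors gives an equivalence of $E_n$ algebras
\begin{equation}\label{eq:discrete}
A^\wedge\simeq u\bigl((iA)^\wedge\bigr).
\end{equation}

\section{Completion and the proof of the main theorem}\label{sec:pfmain}

We now describe the completion of a connective algebra and deduce
Theorems~\ref{main:string}, \ref{main:infinite}, and~\ref{main:hu}. Let $A$
be a connective augmented $E_n$ $k$-algebra. Modules over $A$ refer to its
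underlying $E_1$ algebra. A module or bimodule is \term{trivial} if it is
obtained from a $k$-module through the augmentation.

Let $J$ be the fiber of $A\to k$, and put $J^m=J\otimes_A\cdots\otimes_AJ$
with $m$ factors. Applying $J\to A$ to the first factor gives maps
$J^{m+1}\to J^m$. We write $A/J^m$ for the cofiber of $J^m\to A$. Then
$\pi_0(A/J^m)=\pi_0A/I^m$, where $I$ is the kernel of $\pi_0A\to\pi_0k$.
Let $W$ be the desuspension of the fiber of the multiplication
$k\otimes_Ak\to k$. This map is split and is an isomorphism on $\pi_0$, so
$W$ is connective.

\begin{prop}\label{prop:layers}
The cofiber $k\otimes_AJ^m$ of $J^{m+1}\to J^m$ is the trivial bimodule
$W^{\otimes m}$. The map $k\otimes_AJ^{m+1}\to k\otimes_AJ^m$ is null.
\end{prop}

\begin{proof}
In the fiber sequence of bimodules $k\otimes_AJ\to k\to k\otimes_Ak$, the
second map is a section of the multiplication. The first map is therefore
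null, and $k\otimes_AJ$ is the trivial bimodule $W$. Now tensor with powers
of $J$ and use induction.
\end{proof}

Recall that an $A$-module is \term{almost perfect} if for every $r$ it
receives a map from a perfect module with $r$-connective cofiber. The
following theorem is the technical core of the paper; we postpone its proof
to Section~\ref{sec:pfcompletion}.

\begin{thm}\label{thm:completion}
Let $A$ be a connective augmented $E_n$ $k$-algebra.
\begin{enumerate}
\item There is an equivalence of bimodules $(iA)^\wedge\simeq\lim i(A/J^m)$
under $iA$. In particular, $A^\wedge\simeq\lim A/J^m$, and this is
connective.
\item If $A$ is connected, then $A\to A^\wedge$ and $iA\to(iA)^\wedge$ are
equivalences.
\item If $k$ is almost perfect as a left $A$-module, then $\Barr^n$ sends
both of these maps to equivalences.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main:hu}]
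Either hypothesis makes $\Barr^nA$ tame in $\Mod_k$. Apply
Theorem~\ref{thm:completion}(2) and Proposition~\ref{prop:tame}(2).
\end{proof}

\begin{proof}[Proof of Theorems~\ref{main:string} and~\ref{main:infinite}]
Let $X$ be $(n-1)$-connected, and take $k=\bS$ and $A=\splus\Omega^nX$. By
Theorem~\ref{thm:lurie}, $\Barr^nA$ is the coalgebra $\splus X$. Hence
$\bD A\simeq DX$ and $\bD(iA)\simeq D^cX$ as $E_n$ algebras. These are
commutative and so are equivalent to their opposites. The object $\splus X$
is tame when $X$ is finite, and $i\splus X$ is always tame by
Proposition~\ref{prop:dual}.

If $X$ is $n$-connected, then $A$ is connected and
Theorem~\ref{thm:completion}(2) applies. If instead $X$ has finite skeleta,
then the connected space $Y=\Omega^{n-1}X$ is equivalent to a complex with
finite skeleta. (For $n\geq2$, it is an H-space with finitely generated
homotopy groups.) The cells of $Y$ give a cell structure on $\bS$ as a
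module over $A=\splus\Omega Y$, so $\bS$ is almost perfect and
Theorem~\ref{thm:completion}(3) applies.

Proposition~\ref{prop:tame}(2), applied to $A$ in spectra, now gives
Theorem~\ref{main:string}. Applied to $iA$ in $\aV_\bS$ and followed by
$u$, it gives Theorem~\ref{main:infinite}.
\end{proof}

\section{The connectivity and finiteness hypotheses
(Proof of Theorem~\ref{main:sharp})}\label{sec:sharp}

In this section we distinguish the two Hochschild cohomologies by their
homotopy groups. Let $X$ be $(n-1)$-connected and put $A=\splus\Omega^nX$.
For a local system of spectra $R$ on $X$, write $\Gamma(R)$ for its
spectrum of sections. The following description is known (compare
Klang~\cite{Klang}); we include the argument.

\begin{lem}\label{lem:sections}
For a map of $E_n$ ring spectra $f\colon A\to R$, we have
$\fz(f)\simeq\Gamma(R)$ for a local system with fiber $R$. For $n=1$, this
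local system is given by the conjugation action of $\Omega X$ on the
bimodule $R$.
\end{lem}

\begin{proof}
The $E_n$ $A$-modules are the left modules over the factorization homology
$\int_{S^{n-1}\times\bR}A$~\cite[\S3]{Francis}. Nonabelian Poincar\'e
duality~\cite[5.5.6.6]{HA} identifies $\int_M\Omega^nX$ with the space of
compactly supported maps $M\to X$, naturally in framed $n$-manifolds $M$.
The ring above is therefore $\splus\Omega\Map(S^{n-1},X)$. Since
$\Map(S^{n-1},X)$ is connected, modules over this ring are local systems on
that space.

The action on $\Omega^nX$ is the monodromy of the restriction fibration
$c\colon X\simeq\Map(D^n,X)\to\Map(S^{n-1},X)$. So $A$ corresponds to
$c_!\bS$, and $\fz(f)\simeq\Hom(c_!\bS,R)\simeq\Gamma(c^*R)$. For $n=1$,
the map $c$ is the diagonal.
\end{proof}

Applying Theorem~\ref{thm:center} to the pairing $DX\otimes A\to\bS$, we
obtain equivalences of spectra
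\begin{equation}\label{eq:sections}
\THC_n(A)\simeq\Gamma(A),\qquad \THC_n(DX)\simeq\Gamma(\bD\bD A).
\end{equation}
When $X$ is finite, $\bD\bD A\simeq A^\wedge$ by
Proposition~\ref{prop:tame}(1).

In Theorem~\ref{main:sharp}, Theorem~\ref{main:string} shows that (1)
implies (2), and clearly (2) implies (3). Assume now that $X$ is finite and
that (3) holds, and put $\pi=\pi_nX$. The homotopy groups of $A$ are
countable, and therefore so are those of $\Gamma(A)$. By assumption, the
same is true of $\Gamma(A^\wedge)$. We must show that $\pi$ is trivial.

\begin{proof}[Proof of Theorem~\ref{main:sharp} for $n\geq2$]
Let $e$ be the largest degree with $H^e(X;\bQ)\neq0$. Since $X$ is finite
and simply connected and $A^\wedge$ is connective, the Atiyah--Hirzebruch
spectral sequence gives
\[
\pi_{-e}\Gamma(A^\wedge)\otimes\bQ\cong H^e(X;\bQ)\otimes\pi_0A^\wedge.
\]
If the finitely generated abelian group $\pi$ is nonzero, then it surjects
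onto a cyclic group $C_p$ of prime order. This gives surjections
\[
\pi_0A^\wedge\longrightarrow\lim\bZ[\pi]/I^m\longrightarrow
\lim\bZ[C_p]/I^m\cong\bZ\oplus\bZ_p^{\,p-1}.
\]
The first comes from the Milnor sequence, and the second is onto because
the tower of kernels has surjective transition maps. So
$\pi_{-e}\Gamma(A^\wedge)$ is uncountable, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:sharp} for $n=1$]
By Theorem~\ref{thm:completion} and Proposition~\ref{prop:layers},
$\Gamma(A^\wedge)$ is the limit of the tower of finite spectra
$\Gamma(A/J^m)$. The layers of this tower are $DX\wedge W^{\wedge m}$, with
$W=\Sigma^{-1}\Sigma^\infty X$. The tower is uniformly bounded below and
$H\bF_p$ has finite skeleta, so
\begin{equation}\label{eq:modp}
H_q(\Gamma(A^\wedge);\bF_p)\cong\lim\pi_q\Gamma(H\bF_p\wedge A/J^m).
\end{equation}
This group is both profinite and countable, and hence finite. Below, $I$
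denotes the augmentation ideal of the relevant mod $p$ group ring, on which
$\pi$ acts by conjugation.

Suppose first that $H_1(X;\bZ)$ is infinite. Let $d$ be the largest degree
with $H^d(X;\bF_p)\neq0$. Consider local systems of $\bF_p$-vector spaces
that have a finite filtration with constant quotients. Their cohomology
vanishes above degree $d$, and so $H^d$ is right exact on them. By
Proposition~\ref{prop:layers}, the homotopy groups of $H\bF_p\wedge A/J^m$
are of this kind. For $q=-d$, the tower in~\eqref{eq:modp} is therefore
$H^d(X;\bF_p[\pi]/I^m)$, and its transition maps are onto. A surjection
$\pi\to\bZ$ maps the $m$th term onto
$H^d(X;\bF_p)\otimes\bF_p[t]/(t-1)^m$. The limit is thus infinite, a
contradiction.

Now let $X$ be a Poincar\'e complex of formal dimension $d$ with
orientation character $w$. Let $p$ be a prime such that $w$ is trivial
modulo $p$. Poincar\'e duality identifies the mod $p$ homology groups of
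$\Gamma(A)$ and $\Gamma(A^\wedge)$ in degree $-d$ with the coinvariants
\[
\bF_p[\pi]_\pi\qquad\text{and}\qquad\lim\,(\bF_p[\pi]/I^m)_\pi .
\]
These are isomorphic and finite, so $\pi$ has a finite number $N$ of
conjugacy classes. The image $P_m$ of $\pi$ in the units of
$\bF_p[\pi]/I^m$ is a finite $p$-group with at most $N$ conjugacy classes.
A chief series shows that its order is less than $p^N$. So $P_m$ is a fixed
group $P$ for large $m$, and then
$\bF_p[\pi]/I^m=\bF_p[P]/I^m=\bF_p[P]$ for large $m$. Comparing dimensions,
we see that $P$ has $N$ conjugacy classes. The surjection $\pi\to P$ is
then injective on conjugacy classes and so is an isomorphism. If $w$ is
trivial, taking $p=2$ and $p=3$ shows that $\pi$ is trivial.

It remains to exclude the case $w\neq1$, where taking $p=2$ shows that
$\pi$ is finite. Let $e$ be the largest degree with $H^e(X;\bQ)\neq0$. For
$q<-e$, the groups $\pi_q\Gamma(A/J^m)$ are finite, because the layers of
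the tower are rationally $(-e)$-connective. Their limit is therefore finite
or uncountable. The group $\lim^1$ of a tower of countable abelian groups
is zero or uncountable~\cite{Gray}. By the Milnor sequence,
$\pi_q\Gamma(A^\wedge)$ is finite for $q<-e$, and hence so is
$\pi_q\Gamma(A)$.

Put $r=d-e$, and let $LX$ denote the free loop space. Poincar\'e duality
gives $\pi_{s-d}\Gamma(A)\otimes\bQ\cong H_s(LX;\bQ^w)$, so this group
vanishes for $s<r$. It also gives $H_r(X;\bQ^w)\cong H^e(X;\bQ)\neq0$. Let
$Y$ be the universal cover of $X$, so that $LY/\pi$ is a component of $LX$.
Using rational coefficients, and a superscript $w$ for the $w$-isotypic
part, we obtain
\[
H^s(LY)^w=0\quad\text{for }s<r,\qquad H^r(Y)^w\neq0.
\]
The Gysin sequence for the rotation action now shows that
$H^s_{S^1}(LY)^w=0$ for $s<r$, and that $H^r_{S^1}(LY)^w\to H^r(LY)^w$ is
onto. Choose a nonzero $x\in H^r(Y)^w$, pull it back along the evaluation
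map $LY\to Y$, and lift the result to $\tilde x\in H^r_{S^1}(LY)^w$. Write
$H^*(BS^1)=\bQ[v]$. The restriction of $\tilde x$ to the constant loops is
an element of $H^*(Y)[v]$ with constant term $x$. So no power of $v$
annihilates $\tilde x$. But Goodwillie's theorem~\cite{Goodwillie} states
that, for simply connected $Y$, the map
$\bQ[v^{\pm1}]\to v^{-1}H^*_{S^1}(LY)$ is an isomorphism. The target then
has trivial $\pi$-action and no $w$-isotypic part, a contradiction.
\end{proof}

The following example explains the use of the continuous dual in
Theorem~\ref{main:infinite}.

\begin{example}\label{ex:rational}
Let $n=1$, and let $X$ be the rational $3$-sphere, built from a base point
and countably many cells of dimensions $3$ and $4$.
By~\eqref{eq:sections}, the homotopy groups of $\THC_1(\splus\Omega X)$
have cardinality at most $\mathfrak c=2^{\aleph_0}$. On the other hand,
$DX\simeq\bS\vee\Sigma^{-4}HV$, where $V=\Ext(\bQ,\bZ)$ is a rational
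vector space of dimension $\mathfrak c$. The bar filtration shows that
$R=\bD(DX)$ is the wedge of $\bS$ and a spectrum whose only nonzero
homotopy groups are $\Ext(V^{\otimes m},\bZ)$ in degree $3m-1$, for
$m\geq1$. So $\pi_2R$ has cardinality $2^{\mathfrak c}$, $\pi_4R=0$, and
$\pi_5R$ is rational. The obstruction groups $H^3(X;\pi_4R)$ and
$H^4(X;\pi_5R)$ vanish, and therefore $\pi_2\Gamma(R)\to\pi_2R$ is onto.
By~\eqref{eq:sections}, $\THC_1(DX)\not\simeq\THC_1(\splus\Omega X)$.
\end{example}

\section{Proof of Theorem~\ref{thm:completion}}\label{sec:pfcompletion}

We first treat $n=1$, where the completion is an endomorphism algebra, and
then reduce the general case to this one. Unadorned tensor products of
$k$-modules are over $k$.

Let $n=1$ and put $C=k\otimes_Ak$. The Koszul dual of $iA$ is
$B=\End_{iA}(\one)$, with underlying object $jC$. By
Propositions~\ref{prop:dual} and~\ref{prop:tame}, the completion of $iA$ is
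$\End_B(\one)$, and $\eta$ is given by the action of $iA$ on $\one$.

\begin{cons}
For a left $A$-module $M$ whose underlying $k$-module lies in $\aK$, let
\[
M^\sharp=\Hom_{iA}(iM,\one)\simeq j(k\otimes_AM),
\qquad L(M)=\Hom_B(M^\sharp,\one).
\]
Then $L$ is an exact functor with values in left modules over
$L(A)=(iA)^\wedge$. Evaluation gives a natural map of $iA$-modules
$\eta_M\colon iM\to L(M)$, with $\eta_A=\eta$. If $M$ is a bimodule, then
$\eta_M$ is a map of bimodules.
\end{cons}

\begin{lem}\label{lem:L}\
\begin{enumerate}
\item There is a natural equivalence
$L(M)(T)\simeq\Tot\bigl(C^{\otimes\bullet}\otimes(k\otimes_AM)\otimes
T\bigr)$.
\item If $M$ is $r$-connective and $T$ is $t$-connective, then $L(M)(T)$ is
$(r+t)$-connective.
\item If $M$ is trivial, then $\eta_M$ is an equivalence.
\end{enumerate}
\end{lem}

\begin{proof}
The bar resolution of $M^\sharp$ gives
$L(M)\simeq\Tot(B^{\otimes\bullet}\otimes M^\sharp)^\vee$. Since $j$ is
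symmetric monoidal, (1) follows from Proposition~\ref{prop:dual}.

The cofiber of the unit $\one\to B$ is $j(\Sigma W)$. The $m$th layer of
the $\Tot$ tower in~(1) is therefore
$W^{\otimes m}\otimes(k\otimes_AM)\otimes T$, which is $(r+t)$-connective.
It follows that the stages of the tower are $(r+t)$-connective and that its
transition maps are onto on $\pi_{r+t}$. The Milnor sequence gives~(2).

If $M$ is trivial, then $k\otimes_AM\simeq C\otimes M$, and so the
canonical map of $B$-modules $B\otimes jM\to M^\sharp$ is an equivalence.
Hence $L(M)\simeq(jM)^\vee$, and $\eta_M$ becomes the equivalence of
Proposition~\ref{prop:dual}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion} for $n=1$]
By Proposition~\ref{prop:layers}, $A/J^m$ is a finite extension of trivial
modules. Lemma~\ref{lem:L}(3) then gives fiber sequences of bimodules
\[
L(J^m)\longrightarrow L(A)\longrightarrow i(A/J^m).
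\]
The tower $k\otimes_AJ^m$ has null transition maps. Commuting the limit
over $m$ with $\Tot$ in Lemma~\ref{lem:L}(1), we get $\lim L(J^m)=0$.
Together with~\eqref{eq:discrete} and Lemma~\ref{lem:L}(2), this
proves~(1).

If $A$ is connected, then $J^m$ is $m$-connective. So
$A\otimes T\to\lim(A/J^m\otimes T)$ is an equivalence for every bounded
below $T$, which proves~(2).

For~(3), extend $\eta_M$ to a natural map
\[
\theta_M\colon L(A)\otimes_{iA}iM\longrightarrow L(M).
\]
This is an equivalence for $M=A$, and hence for all perfect $M$.
By~\eqref{eq:objectwise}, the value of its source at $T$ is
$L(A)(T)\otimes_AM$. So by Lemma~\ref{lem:L}(2), the source and target of
$\theta_M(T)$ are both $(r+t)$-connective when $M$ is $r$-connective and
$T$ is $t$-connective. Approximating by perfect modules and letting $r$
grow, we see that $\theta_M$ is an equivalence for almost perfect $M$, and
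in particular for $M=k$.

The composite of $\one\to L(A)\otimes_{iA}\one$ with $\theta_k$ is the
equivalence $\eta_k$. The first map is therefore an equivalence, and so is
its retraction
\[
L(A)\otimes_{iA}\one\longrightarrow\one
\]
given by the augmentation. This retraction is a map of left $L(A)$-modules.
Applying $\one\otimes_{L(A)}(-)$ to it shows that
$\one\otimes_{iA}\one\to\one\otimes_{L(A)}\one$ is an equivalence.
Evaluating it instead at $T=k$ gives $A^\wedge\otimes_Ak\simeq k$, and then
$k\otimes_Ak\simeq k\otimes_{A^\wedge}k$ in the same way.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:completion} for $n\geq2$]
We argue by induction on $n$. Let $\aA=\Alg^{\aug}_{n-1}(\aV_k)$, and
write $\Barr_\aA$ and $\Cobar_\aA$ for the bar and cobar constructions in
$\aA$. Put $F=\Barr^{n-1}$ and $Q=\Barr_\aA(iA)$. The underlying object of
$Q$ in $\aA$ is $i(k\otimes_Ak)$. Since $A$ is connective, $k\otimes_Ak$
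and all of its tensor powers are connected $E_{n-1}$ algebras. By part~(2)
for $n-1$, and since $F$ is symmetric monoidal, the map
\[
\Map_\aA(P,Q^{\otimes m})\longrightarrow\Map(FP,(FQ)^{\otimes m})
\]
is an equivalence for all $P\in\aA$ and all $m\geq0$.

Lemma~\ref{lem:maps}, applied to the opposite categories, now shows that
$F$ induces an equivalence on spaces of associative coalgebra maps into
$Q$. By Theorem~\ref{thm:lurie}(3), for every augmented $E_n$ algebra $R$
in $\aV_k$ we have
\[
\Map(\Barr_\aA R,\Barr_\aA iA)\simeq\Map(\Barr^nR,\Barr^niA).
\]
Thus $(iA)^\wedge\simeq\Cobar_\aA\Barr_\aA(iA)$ under $iA$.

The forgetful functor from $\aA$ to $\aV_k$ is symmetric monoidal and
preserves geometric realizations and totalizations. By
Theorem~\ref{thm:lurie}(2), the underlying map of $E_1$ algebras of
$iA\to(iA)^\wedge$ is therefore the $E_1$ completion of $iA$.
By~\eqref{eq:discrete}, the same holds for $A\to A^\wedge$. Parts~(1)
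and~(2) now follow from the case $n=1$. Under the hypothesis of~(3), the
case $n=1$ shows that one bar construction sends these maps to
equivalences. By Theorem~\ref{thm:lurie}(3), so does $\Barr^n$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AF}
D.~Ayala and J.~Francis, \emph{Zero-pointed manifolds}, arXiv:1409.2857.

\bibitem{BM}
A.~J. Blumberg and M.~A. Mandell, \emph{$E_2$ structures and derived Koszul
duality in string topology}, Algebr. Geom. Topol. \textbf{19} (2019),
239--279.

\bibitem{BGO}
M.~Booth, I.~Goodbody, and S.~Opper, \emph{Reflexive dg categories in
algebra and topology}, arXiv:2506.11213.

\bibitem{Carlsson}
G.~Carlsson, \emph{Derived completions in stable homotopy theory}, J. Pure
Appl. Algebra \textbf{212} (2008).

\bibitem{CS}
M.~Chas and D.~Sullivan, \emph{String topology}, arXiv:math/9911159.

\bibitem{CJ}
R.~L. Cohen and J.~D.~S. Jones, \emph{A homotopy theoretic realization of
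string topology}, Math. Ann. \textbf{324} (2002), 773--798.

\bibitem{DGI}
W.~G. Dwyer, J.~P.~C. Greenlees, and S.~Iyengar, \emph{Duality in algebra
and topology}, Adv. Math. \textbf{200} (2006), 357--402.

\bibitem{FMT}
Y.~F\'elix, L.~Menichi, and J.-C. Thomas, \emph{Gerstenhaber duality in
Hochschild cohomology}, J. Pure Appl. Algebra \textbf{199} (2005), 43--59.

\bibitem{Francis}
J.~Francis, \emph{The tangent complex and Hochschild cohomology of
$\mathcal E_n$-rings}, Compos. Math. \textbf{149} (2013), 430--480.

\bibitem{GTZ}
G.~Ginot, T.~Tradler, and M.~Zeinalian, \emph{Higher Hochschild cohomology,
brane topology and centralizers of $E_n$-algebra maps}, arXiv:1205.7056.

\bibitem{Goodbody}
I.~Goodbody, \emph{Reflexivity and Hochschild cohomology}, preprint, 2024.

\bibitem{Goodwillie}
T.~G. Goodwillie, \emph{Cyclic homology, derivations, and the free
loopspace}, Topology \textbf{24} (1985), 187--215.

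\bibitem{Gray}
B.~I. Gray, \emph{Spaces of the same $n$-type, for all $n$}, Topology
\textbf{5} (1966), 241--243.

\bibitem{Hu}
P.~Hu, \emph{Higher string topology on general spaces}, arXiv:math/0401081.

\bibitem{KellerDIH}
B.~Keller, \emph{Derived invariance of higher structures on the Hochschild
complex}, preprint, 2003.

\bibitem{KellerRemark}
B.~Keller, \emph{A remark on Hochschild cohomology and Koszul duality},
arXiv:1911.00965.

\bibitem{Klang}
I.~Klang, \emph{The factorization theory of Thom spectra and twisted
nonabelian Poincar\'e duality}, Algebr. Geom. Topol. \textbf{18} (2018).

\bibitem{HA}
J.~Lurie, \emph{Higher Algebra}, September 2017 version.

\bibitem{Matsuoka}
T.~Matsuoka, \emph{Koszul duality between $E_n$-algebras and coalgebras in
a filtered category}, arXiv:1409.6943.

\end{thebibliography}

\end{document}
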